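\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkM}{\mathfrak{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rma}{\mathrm{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Rees algebras of $p_g$-ideals]{An elementary proof of the almost Gorenstein property for Rees algebras of $p_g$-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

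\thanks{2020 {\em Mathematics Subject Classification.} 13H10, 13H15, 13A30}
\thanks{{\em Key words and phrases.} almost Gorenstein graded ring, Rees algebra, $p_g$-ideal, joint reduction}

\begin{abstract}
Let $(A,\m)$ be a two-dimensional Gorenstein local ring with infinite residue field, and let $I$ be an $\m$-primary ideal whose Rees algebra $\calR(I)$ is a Cohen-Macaulay normal domain. We give a short algebraic proof that $\calR(I)$ is an almost Gorenstein graded ring. For excellent rings over an algebraically closed field this is the theorem of Goto, Matsuoka, Taniguchi, and Yoshida on $p_g$-ideals, whose proof depends on resolution of singularities. We also shorten the proofs of their two companion theorems on $\calR(\m^\ell)$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GMTY3}, Goto, Matsuoka, Taniguchi, and Yoshida showed that $p_g$-ideals in Gorenstein normal surface singularities have almost Gorenstein Rees algebras. This extended their earlier theorem \cite{GMTY2} on integrally closed ideals in two-dimensional regular local rings. The aim of this note is to prove the result by elementary commutative algebra.

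Almost Gorenstein rings originate in the one-dimensional theory of \cite{BF, GMP}. We use the definitions in arbitrary dimension, which are due to Goto, Takahashi, and Taniguchi.

\begin{defn}[{\cite[Definition 3.3]{GTT}}]
A Cohen-Macaulay local ring $(A,\m)$ with canonical module $\K_A$ is an \textit{almost Gorenstein local ring} if some injective $A$-linear map $A\to\K_A$ has a cokernel $C$ with $\mu_A(C)=\e^0_\m(C)$.
\end{defn}

\begin{defn}[{\cite[Definition 8.1]{GTT}}]
Let $R=\bigoplus_{n\ge0}R_n$ be a Cohen-Macaulay graded ring with $R_0$ local, with graded maximal ideal $\fkM$, graded canonical module $\K_R$, and $\rma$-invariant $\rma(R)$. It is an \textit{almost Gorenstein graded ring} if some injective graded map $R\to\K_R(-\rma(R))$ has a cokernel $C$ with $\mu_R(C)=\e^0_\fkM(C)$.
\end{defn}

Here $\mu$ is the minimal number of generators and $\e^0$ is the multiplicity. The case $C=0$ is allowed.

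As in the introduction of \cite{GMTY3}, an $\m$-primary ideal $I$ in a two-dimensional normal local ring is called a \textit{$p_g$-ideal} if $\calR(I)$ is a Cohen-Macaulay normal domain. Remark \ref{geometric} treats the original geometric definition. The main theorem is the following.

\begin{thm}[See Theorem \ref{pg}]\label{main}
Let $(A,\m)$ be a two-dimensional Gorenstein normal local ring with infinite residue field. Then $\calR(I)$ is an almost Gorenstein graded ring for every $p_g$-ideal $I$ of $A$.
\end{thm}

This contains \cite[Theorem 1.3]{GMTY3}, where $A$ is also required to be excellent and to contain an algebraically closed field.

Let $Q=(a,b)$ be a minimal reduction of $I$ and put $J=Q:I$. As observed in \cite{GMTY2}, it is enough to find $f\in\m$, $g\in I$, and $h\in J$ with
\begin{equation}\label{joint}
\m J=fJ+\m h,\qquad IJ=gJ+Ih.
\end{equation}
In \cite{GMTY2} these equalities come from Verma's theorem on joint reductions \cite{V}. In \cite{GMTY3} they come from two theorems of Okuma, Watanabe, and Yoshida: that $J$ is again a $p_g$-ideal \cite[Section 4]{OWY3}, and that a $p_g$-ideal has joint reduction number zero with every integrally closed $\m$-primary ideal \cite[Theorem 3.5]{OWY1}. Both are proved by cohomology on a resolution of singularities.

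We use none of these results, and we do not even need to know that $J$ is integrally closed. Normality enters only once, to make $\m$ and $J$ principal in a one-dimensional localization of $\calR(I)$. We clear denominators, reduce modulo $a$, and cancel powers of $b$. Linear algebra then gives \eqref{joint}.

For completeness we also prove the other two main results of \cite{GMTY3}.

\begin{thm}[{\cite[Theorem 1.4]{GMTY3}}]\label{minmult}
Let $(A,\m)$ be a two-dimensional almost Gorenstein local ring of minimal multiplicity, in the sense that $\m^2=\q\m$ for a parameter ideal $\q$. Then for all $\ell\ge1$ the graded ring $\calR(\m^\ell)$ is almost Gorenstein.
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{GMTY3}}]\label{regular}
Let $(A,\m)$ be a regular local ring with infinite residue field and $d=\dim A\ge2$. Put $\calR=\calR(\m^\ell)$, where $\ell\ge1$.
\begin{enumerate}
\item The graded ring $\calR$ is almost Gorenstein exactly when $d=2$ or $\ell\in\{1,d-1\}$.
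\item If $d\ge3$, the local ring $\calR_\fkM$ is almost Gorenstein exactly when $\ell$ divides $d-1$.
\end{enumerate}
\end{thm}

Section 2 contains the whole proof of Theorem \ref{main}. The new argument is Proposition \ref{key} together with the proof of Theorem \ref{pg}. Sections 3 and 4 treat Theorems \ref{minmult} and \ref{regular}. There we keep the strategy of \cite{GMTY3} and shorten the computations.

Throughout, $(A,\m)$ is a Cohen-Macaulay local ring with residue field $k$ and canonical module $\K=\K_A$. For a Rees algebra $\calR=\calR(I)=A[It]$ we put $\fkM=\m\calR+\calR_+$. For an $A$-submodule $J$ of $\K$ we put $J\calR=\bigoplus_{n\ge0}I^nJt^n\subseteq\K[t]$.

\section{Rees algebras of $p_g$-ideals (Proof of Theorem \ref{main})}

In this section $\dim A=2$, the ideal $I$ is $\m$-primary, and $Q=(a,b)$ is a reduction of $I$. Such a $Q$ exists when $k$ is infinite. By the theorem of Goto and Shimoda \cite{GS} (see also \cite[Remark 2.8]{EY}), $\calR=\calR(I)$ is Cohen-Macaulay if and only if $I^2=QI$. We assume these conditions and put
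\[
T=\calR(Q)\cong A[X,Y]/(bX-aY).
\]
Then $\calR=T+It\cdot T$ is a finite $T$-module.

\subsection{The canonical module}
The two lemmas below are known; see \cite[Proposition 2.1 and Theorem 2.3]{GMTY2}, \cite[Theorem 2.7]{U}, and \cite[Lemma 5.1]{GI}. We recall their proofs. For Theorem \ref{main} the reader may take $\K=A$.

\begin{lem}\label{canonical}
Let $J=Q\K:_\K I$. Then $\K_\calR(1)\cong J\calR$ and $IJ=QJ$. In particular $\rma(\calR)=-1$.
\end{lem}

\begin{proof}
The presentation of $T$ gives $\K_T(1)\cong\K\otimes_AT=\bigoplus_{n\ge0}Q^n\K t^n=\K T$. Since $a\calR\subseteq T$ and $a$ is regular on $\K[t]$, we have
\[
\K_\calR(1)\cong\Hom_T(\calR,\K T)\cong\{w\in\K T\mid It\cdot w\subseteq\K T\}.
\]
The component of degree $n$ on the right is $Q^nJt^n$, because $Q^n\K/Q^{n+1}\K\cong(\K/Q\K)^{\oplus(n+1)}$. Thus $\K_\calR(1)\cong JT$, and $JT$ is an $\calR$-submodule of $\K[t]$. Hence $JT=J\calR$, which in degree one reads $QJ=IJ$.
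\end{proof}

\begin{lem}\label{criterion}
Suppose that $\K_\calR(1)\cong J\calR$ for an $A$-submodule $J$ of $\K$, and that $f\in\m$, $g\in I$, $h\in J$ satisfy \eqref{joint}. Then the map $\varphi\colon\calR\to J\calR$ with $\varphi(1)=h$ is injective, and its cokernel $C$ satisfies $\fkM C=(f,gt)C$ and $\mu_\calR(C)=\e^0_\fkM(C)$. Hence $\calR$ is an almost Gorenstein graded ring.
\end{lem}

\begin{proof}
The module $\fkM\cdot J\calR$ is generated by $\m J$ and $IJt$, so \eqref{joint} gives $\fkM C=(f,gt)C$. In particular $\dim C\le2$, and $\varphi$ is surjective at each minimal prime of the three-dimensional ring $\calR$. At such a prime $\calR$ and $\K_\calR$ have equal length, so $\varphi$ is injective there, and therefore injective. If $C\ne0$, the depth lemma shows that $C$ is Cohen-Macaulay of dimension two. Then
\[
\e^0_\fkM(C)=\e^0_{(f,gt)}(C)=\ell_\calR(C/(f,gt)C)=\mu_\calR(C).\qedhere
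\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Assume now that $k$ is infinite, $A$ is Gorenstein, and $\calR$ is a normal domain. Put $J=Q:I$, and note that $a,b\in J$.

\begin{prop}\label{key}
There are $f\in\m$ and $h\in J$ such that, after replacing $a$ by $a-\lambda b$ for a suitable $\lambda\in A$,
\[
b\m\subseteq fI+(a)\qquad\text{and}\qquad bJ\subseteq hI+(a).
\]
\end{prop}

\begin{proof}
Since $T/\m T\cong k[X,Y]$ and $\dim T=3$, the ideal $\m T$ is a prime of height one. The ring $S=\calR\otimes_TT_{\m T}$ is a normal domain, finite over $T_{\m T}$. Its localizations at maximal ideals are therefore finitely many discrete valuation rings $V_1,\dots,V_r$.

Let $\fka\ne0$ be an ideal of $A$. For each $i$, the elements of $\fka$ that do not generate $\fka V_i$ form a proper $A$-submodule of $\fka$. As $k$ is infinite, these $r$ submodules do not cover $\fka$, so some element of $\fka$ generates $\fka S$. Choose in this way $f\in\m$ and $h\in J$ with $\m S=fS$ and $JS=hS$. Clearing denominators, we find $s\in T\setminus\m T$ such that
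\[
s\m\subseteq f\calR\qquad\text{and}\qquad sJ\subseteq h\calR.
\]
Passing to a homogeneous component of $s$ and multiplying by $bt$, we may assume that $s=F(a,b)t^n$, where $F\in A[X,Y]$ is a form of degree $n\ge1$ that is nonzero modulo $\m$.

Take $\lambda\in A$ such that $F(\lambda,1)$ is a unit, and replace $a$ by $a-\lambda b$. In $B=A/(a)$ the element $F(a,b)$, formed with the original generators, becomes $F(\lambda,1)b^n$. Moreover $I^nB=b^{n-1}IB$, because $I^2=QI$. The two inclusions thus give
\[
b^n\m B\subseteq fb^{n-1}IB\qquad\text{and}\qquad b^nJB\subseteq hb^{n-1}IB.
\]
Since $b$ is regular on $B$, we may cancel $b^{n-1}$.
\end{proof}

\begin{thm}\label{pg}
There are $f\in\m$, $g\in I$, and $h\in J$ satisfying \eqref{joint}. Consequently, $\calR$ is an almost Gorenstein graded ring.
\end{thm}

\begin{proof}
Take $a,b,f,h$ as in Proposition \ref{key}. Recall from Lemma \ref{canonical} that $IJ=aJ+bJ$.

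\medskip
\noindent\textit{Step 1. We have $IJ=aJ+Ih$.}

Let $u\in J$ and write $bu=hv+aw$ with $v\in I$ and $w\in A$. Then $aw\in IJ=aJ+bJ$. As $a,b$ is a regular sequence, $w\in J+(b)=J$. Hence $bJ\subseteq aJ+Ih$, as needed.

\medskip
\noindent\textit{Step 2. We have $\m J=fJ+\m h'$ for some $h'\in J$.}

Multiplying $b\m\subseteq fI+(a)$ by $J$ gives $b\m J\subseteq fIJ+(a)=bfJ+(a)$. Cancelling $b$ modulo $a$, we obtain
\[
\m J\subseteq fJ+(a).
\]
If $\m J\subseteq fJ+\m a$, take $h'=a$. Otherwise some product $xh'$, with $x\in\m$ and $h'\in J$, is congruent modulo $fJ$ to a unit multiple of $a$. Then $a\in fJ+\m h'$, and again $\m J=fJ+\m h'$.

\medskip
\noindent\textit{Step 3. One element serves in both equalities.}

For $\nu\in A$ put $h_\nu=(1-\nu)h+\nu h'$. Multiplication by $h_\nu$ induces $k$-linear maps
\[
I/\m I\longrightarrow IJ/(aJ+\m IJ),\qquad
\m/\m^2\longrightarrow\m J/(fJ+\m^2J),
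\]
whose matrices depend polynomially on the residue class of $\nu$. The first map is onto for $\nu=0$ by Step 1, and the second is onto for $\nu=1$ by Step 2. Looking at a maximal minor of each matrix, we see that both are onto for all but finitely many residue classes. For such a $\nu$, Nakayama's lemma shows that $f,a,h_\nu$ satisfy \eqref{joint}. Lemmas \ref{canonical} and \ref{criterion} finish the proof.
\end{proof}

The element $h$ of Proposition \ref{key} may really need to be changed.

\begin{ex}
Let $A=k[[x,y]]$, $I=\m^2$, $a=x^2-y^2$, and $b=y^2$, so that $J=\m$. The elements $f=h=x$ satisfy the inclusions of Proposition \ref{key}, but $fJ+\m h=x\m\ne\m J$. Here $a\in\m J$, and Step 2 yields $h'=y$.
\end{ex}

\begin{rem}
The rings $V_i$ lie over the Rees valuation rings of $I$, and choosing elements of least value in them is a standard device; see \cite[Chapters 10 and 17]{SH}. Reduction modulo $a$ is suggested by the classical relation between adjoint ideals and conductors; compare \cite{L}. Indeed, $JB$ is the conductor of $B=A/(a)$ in the ring $b^{-1}IB$.
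\end{rem}

\begin{rem}\label{geometric}
Let $A$ be excellent and normal over an algebraically closed field. In \cite{OWY1}, $I$ is called a $p_g$-ideal if there is a resolution $X\to\Spec A$ with $I\calO_X=\calO_X(-Z)$, $I=H^0(\calO_X(-Z))$, and $h^1(\calO_X(-Z))=h^1(\calO_X)$. This agrees with the definition used here by \cite[Theorem 1.1]{OWY2}. The implication relevant to us is short (cf.\ \cite[Section 3]{OWY2}), so we include it.

Put $q(n)=h^1(\calO_X(-nZ))$. A general element of $I$ embeds $\calO_X(-nZ)$ in $\calO_X(-(n+1)Z)$ with cokernel supported on an affine curve, so $q$ is nonincreasing. The Koszul complex of a minimal reduction $Q$ on $X$ gives
\[
\ell_A\bigl(\overline{I^{n+1}}/Q\overline{I^n}\bigr)=q(n-1)-2q(n)+q(n+1)\qquad(n\ge1),
\]
so $q$ is convex. Since $q(0)=q(1)$, it is constant. Hence $\overline{I^{n+1}}=Q^nI$ for all $n\ge0$, which means that $I^2=QI$ and $\calR$ is normal.
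\end{rem}

\section{Rings of minimal multiplicity (Proof of Theorem \ref{minmult})}

The remaining proofs use two standard facts.

\begin{enumerate}
\item[(F1)] Let $(S,\n)$ be a non-regular Cohen-Macaulay local ring of positive dimension, and let $0\to S\to\K_S\to C\to0$ be exact with $\mu_S(C)=\e^0_\n(C)$. Then the image of $1$ is not in $\n\K_S$, and $C$ is zero or Cohen-Macaulay of dimension $\dim S-1$. Moreover $\n C=\fka C$ whenever $\fka$ is a parameter ideal for $C$ that is a reduction of $\n$ on $C$. See \cite[Proposition 2.2, Lemma 3.1, Corollary 3.10]{GTT}.
\item[(F2)] If $\calR(\m)$ is Cohen-Macaulay, so is its $\ell$th Veronese subring $\calR(\m^\ell)$, and $\K_{\calR(\m^\ell)}$ is the $\ell$th Veronese submodule of $\K_{\calR(\m)}$. See \cite[Proposition 2.5]{HHK}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{minmult}]
Write $\q=(y,z)$, and put $L=\q\K:_\K\m$ and $\calR=\calR(\m^\ell)$. By Lemma \ref{canonical} and (F2), we have $\K_\calR(1)\cong J\calR$ with $J=\m^{\ell-1}L$. We first find $w\in L$ with
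\begin{equation}\label{base}
\m L=yL+\m w,
\end{equation}
and then apply Lemma \ref{criterion} with $h=z^{\ell-1}w$.

If $A$ is regular, then $\q=\m$ and $L=\K=A$, so $w=1$ works. Suppose that $A$ is not regular. The $A/\q$-module $\K/\q\K$ is faithful and has simple socle $L/\q\K$. Thus $\q\K\subsetneq\m\K\subseteq L$, and $L=\m\K$. Choose an embedding $A\to\K$, $1\mapsto x$, whose cokernel $D$ has $\mu_A(D)=\e^0_\m(D)$, and put $w=zx$.

Now that $h$ is fixed, the injectivity of $1\mapsto h$ and the equality $\mu=\e^0$ for its cokernel can be checked after extending $A$ to $A[X]_{\m A[X]}$. So we may assume that $k$ is infinite. Replacing $y$ by a general $y+\lambda z$, we get $\m D=yD$ from (F1). Since $x\notin\m\K$, this gives $L=\m\K=y\K+\m x$. Multiplying by $\m$ and using $\m^2=y\m+z\m$ proves \eqref{base}.

In both cases, multiply \eqref{base} by $\m^{\ell-1}$ and use $\m^\ell=y\m^{\ell-1}+z^{\ell-1}\m$. We obtain $\m J=yJ+\m h$. By induction, $\m^jJ=y^jJ+\m^jh$ for all $j\ge1$. The cases $j=1$ and $j=\ell$ are the equalities \eqref{joint} with $f=y$ and $g=y^\ell$.
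\end{proof}

\section{Regular rings of higher dimension (Proof of Theorem \ref{regular})}

The case $d=2$ is part of Theorem \ref{minmult}, so let $d\ge3$. Put $I=\m^\ell$ and $\m^j=A$ for $j\le0$. The ring $\calR(\m)$ is Cohen-Macaulay with canonical module $\bigoplus_{n\ge1}\m^{n-d+1}t^n$; see \cite{HSV}. By (F2),
\[
N:=\K_\calR=\bigoplus_{n\ge1}\m^{n\ell-d+1}t^n .
\]
Write $d-1=c\ell-r$ with $c\ge1$ and $0\le r<\ell$. Then $N_n=At^n$ for $1\le n<c$, and $N_n=\m^rI^{n-c}t^n$ for $n\ge c$. Put $H(n)=\mu_A(\m^n)=\binom{n+d-1}{d-1}$. Since $\mu_\calR(\fkM)=d+H(\ell)>d+1$, the ring $\calR_\fkM$ is not regular.

\begin{prop}\label{local}
The local ring $\calR_\fkM$ is almost Gorenstein if and only if $r=0$.
\end{prop}

\begin{proof}
If $r=0$, then $C=N/\calR t^c$ is $A$-free of rank $c-1$ and $\fkM C=\m C$. Hence $\mu_\calR(C)=c-1=\e^0_\fkM(C)$.

For the converse, note that $[\fkM N]_n$ equals $\m N_n$ for $n\le c$ and $N_n$ for $n>c$. Likewise $[\fkM^2N]_n$ equals $\m^2N_n$ for $n\le c$, equals $\m N_n$ for $n=c+1$, and equals $N_n$ for $n>c+1$. Therefore
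\[
\mu_\calR(N)=c-1+H(r),\qquad\mu_\calR(\fkM N)=(c-1)d+H(r+1)+H(r+\ell).
\]
Suppose that $0\to\calR_\fkM\to N_\fkM\to C\to0$ is exact with $\mu(C)=\e^0_\fkM(C)$. By (F1), the sequence $0\to\fkM\calR_\fkM\to\fkM N_\fkM\to\fkM C\to0$ is exact, $\mu(C)=\mu(N)-1$, and $\mu(\fkM C)\le d\,\mu(C)$. Thus $\mu(\fkM N)\le H(\ell)+d\,\mu(N)$, that is,
\[
\sum_{j=1}^r\binom{\ell+j+d-2}{d-2}=H(r+\ell)-H(\ell)\le dH(r)-H(r+1)=r\binom{r+d-1}{d-2}.
\]
Since $\ell>r$ and $d\ge3$, each of the $r$ terms on the left exceeds $\binom{r+d-1}{d-2}$. Hence $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Proposition \ref{local} is assertion (2). The graded property implies the local one, so for (1) we may assume that $r=0$. Then $N_1=At$. By (F1), $\calR$ is an almost Gorenstein graded ring if and only if $C=N/\calR t$ satisfies $\mu_\calR(C)=\e^0_\fkM(C)$.

We have $\mu_\calR(C)=c-1$. The chain
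\[
\calR t\subseteq\calR t+\calR t^2\subseteq\dots\subseteq\calR t+\dots+\calR t^c=N
\]
has $c-1$ factors, each a shift of $\bigoplus_{n\ge0}I^n/I^{n+1}$. Each factor has dimension $d$ and multiplicity $\e^0_I(A)=\ell^d$, so $\e^0_\fkM(C)=(c-1)\ell^d$. The two numbers agree exactly when $\ell=1$ or $c=1$, and $c=1$ means $\ell=d-1$.
\end{proof}

\end{document}
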